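# Reheating bounds on relaxion-Higgs mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slowly rolling relaxion stops in a very shallow minimum. We show that its mixing with the Higgs lets the Standard Model plasma push it out of this minimum while the inflaton is still decaying, even if electroweak symmetry is never restored. For perturbative reheating to any temperature $T_R\geq5$ MeV, the steepest slope of the barrier must exceed the rolling slope by a fraction $\eta>\min(m_\phi/10\,{\rm MeV},\,3\times10^{-3})$. Between 0.1 eV and 1 keV this is four to eight orders of magnitude stronger than the stability bound from neutron stars, and it lowers the maximal mixing angle by one to two orders of magnitude. For classical rolling, minimal coupling to gravity and a backreaction scale below 100 GeV, a mixing angle between $10^{-12}$ and the stellar cooling limit requires a cut-off below $280\,{\rm TeV}\,({\rm eV}/m_\phi)^{5/4}$, and masses from 1 to 30 keV are excluded. For $T_R\geq1$ GeV the cut-off is below about 20 TeV throughout the 0.1 eV–1 keV window.

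## 1 Introduction

The relaxion mechanism [1] explains the smallness of the weak scale through the evolution of a scalar field $\phi$ during inflation. The field scans the Higgs mass until a barrier, which grows with the Higgs vacuum expectation value (VEV), stops it. Flacke, Frugiuele, Fuchs, Gupta and Perez [2] showed that the stopping point breaks CP, so that $\phi$ mixes with the Higgs boson (see also ref. [3]). They used this mixing to constrain a large part of the parameter space. Masses between 0.1 eV and 1 keV were left almost unconstrained, and they singled out this window as one where the cut-off can be high.

We begin by fixing the model. We take the electroweak-preserving backreaction, the $j=2$ case of ref. [2], and choose the sign and origin of $\phi$ so that
$$
V=-J\phi-X(\phi)\,\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2,\qquad X=g\Lambda\phi+\tilde M^2\cos\frac{\phi}{f},\qquad J=rg\Lambda^3 .
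\tag{1.1}
$$
Here $\Phi$ is the Higgs doublet and $\Lambda$ is the cut-off. The backreaction scale is $\Lambda_{\rm br}^4=\tilde M^2v^2/2$, with $v=246$ GeV. Bounds on the cut-off will refer to $\sqrt r\,\Lambda$.

The Hubble rate during inflation is subject to two standard conditions,
$$
H_I\geq\Lambda_{\rm br}^2/f ,
\tag{1.2}
$$
$$
H_I^3\leq J .
\tag{1.3}
$$
The first ensures slow roll, so that the field does not overshoot [4]. The second ensures that classical rolling dominates over quantum fluctuations [1].

In this work we derive a new constraint that follows from the mixing itself. Any Standard Model (SM) plasma lowers the Higgs VEV, and with it the barrier. Below the electroweak crossover the change is tiny, but so is the margin by which the barrier holds the relaxion. A low reheating temperature does not remove the effect. What matters is the plasma present at $t\sim1/m_\phi$, and for an eV relaxion its temperature is several GeV even if $T_R=5$ MeV. Our main result is eq. (4.8). Its consequences for the mixing angle and the cut-off are eqs. (5.1) and (5.6)–(5.9).

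Section 2 relates the mixing to the depth of the minimum, and section 3 reviews the existing bounds. We derive the new bound in section 4, apply it in section 5 and conclude in section 6. The supporting estimates are derived in the appendices.

## 2 Relaxion-Higgs mixing and the depth of the minimum

We work in the usual regime $m_\phi\ll m_h=125$ GeV, $\sin\theta\ll1$ and $v^2,\tilde M^2/\lambda\ll r\Lambda^2$. The Higgs then follows its minimum, $\langle\Phi^\dagger\Phi\rangle=\max(X,0)/2\lambda$, with $m_h^2=2X$. The term $g\Lambda\phi$ can be treated as constant over one period. With $\vartheta=\phi/f$, the force on the relaxion is
$$
F=J-P(\vartheta),\qquad P=\frac{\tilde M^2}{f}\langle\Phi^\dagger\Phi\rangle\sin\vartheta .
\tag{2.1}
$$
At a minimum $P=J$. The mixing angle $|dv/d\phi|$ and the mass are therefore
$$
\sin\theta=\frac{2J}{m_h^2v},\qquad m_\phi^2=\frac{dP}{d\phi},
\tag{2.2}
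$$
in agreement with ref. [2].

In each period $P$ has a single maximum $P_*$, at a phase $0<\vartheta_*\leq\pi/2$. We measure the depth of the minimum by the margin
$$
\eta\equiv P_*/J-1 .
\tag{2.3}
$$
A large mixing at fixed mass requires a small margin. In appendix A we show that every minimum obeys
$$
\sin\theta\leq\frac{m_\phi}{m_h}\,\big[6\ln(1+\eta)\big]^{-1/4}.
\tag{2.4}
$$

**Shallow minima:** For $\eta\ll1$ we have $P/J\simeq1+\eta-\frac k2(\vartheta-\vartheta_*)^2$, where $k=1+3\cot^2\vartheta_*$. For $\Lambda_{\rm br}\leq100$ GeV one finds $k\leq1.47$. The potential is locally cubic, so that
$$
m_\phi^2=\frac Jf\sqrt{2k\eta},\qquad \Delta V=\frac{8J^2\eta^2}{3m_\phi^2},\qquad L=\frac{6J\eta}{m_\phi^2}.
\tag{2.5}
$$
Here $\Delta V$ is the barrier height. The width $L$ of the well is measured from the top of the barrier to the point of equal potential on the other side. For $\eta\leq3\times10^{-3}$ the corrections to eq. (2.5) are at the per cent level, uniformly in $\tilde M$ (appendix A).

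From one period to the next $X$ grows by $2\pi fg\Lambda$. Using $Jf\simeq\Lambda_{\rm br}^4\sin\vartheta_*$, the margin grows by
$$
\eta_1=\frac{4\pi Jf}{r\Lambda^2m_h^2}\leq\frac{4\pi\Lambda_{\rm br}^4}{r\Lambda^2m_h^2}\ll1 .
\tag{2.6}
$$

## 3 Review of existing bounds

**The relaxed relaxion:** The first minimum has $\eta\leq\eta_1$, which suppresses the relaxion mass [1,4,5]. Banerjee et al. [4] showed that the mixing can then far exceed $m_\phi/m_h$. Over a broad mass range they found a maximal value $\sin\theta\simeq(m_\phi/174\,{\rm GeV})^{2/3}$.

**Dense stars:** Matter lowers the Higgs VEV and can remove a shallow minimum [6,7]. Balkin et al. [7] showed that the resulting bubble can escape from the star and convert the Universe. At nuclear density the barrier changes by about one part in $10^{12}$, so neutron stars require
$$
\eta\gtrsim10^{-12}.
\tag{3.1}
$$

**Inflationary fluctuations:** During inflation the relaxion leaves a minimum with a probability per e-fold [8]
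$$
\frac{m_\phi^2}{6\pi H_I^2}\,e^{-B},\qquad B=\frac{8\pi^2\Delta V}{3H_I^4}.
\tag{3.2}
$$
It may therefore end up well beyond the first minimum [4,8]. Chatrchyan and Servant [8] found that this restores most of the parameter space threatened by eq. (3.1), even when eq. (1.3) holds. We include this effect in section 5.

**Disappearance of the barrier:** The barrier vanishes at high temperature. The resulting roll and the conditions for recapture were studied in refs. [5,9,10]. Kobayashi et al. [11] noted that the plasma is hotter before reheating than at $T_R$, and imposed $T_{\max}<v$. These works concern a barrier that switches off. Ref. [10], for instance, models it by a step function and takes the relaxion to be undisturbed below the step.

Outside the relaxion context, small thermal forces are known to destabilise moduli [12] and to misalign Higgs portal scalars [13,14]. We apply the same idea to the shallow relaxion minimum.

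**Stellar cooling:** The leading limit on the mixing above an eV comes from neutron star cooling [15],
$$
\sin\theta\lesssim6\times10^{-11},
\tag{3.3}
$$
with a quoted uncertainty of a factor of 2–3. We use it only for $m_\phi\leq30$ keV.

## 4 New bound from reheating

We now show that a minimum whose margin is too small for its mass does not survive reheating.

### 4.1 The thermal force

Let the plasma reduce $\langle\Phi^\dagger\Phi\rangle$ by a fraction $\zeta$. Eq. (2.1) becomes
$$
F=J-(1-\zeta)P .
\tag{4.1}
$$
At leading order the thermal free energy $\mathcal F$ is that of an ideal gas whose masses all scale as $\sqrt X$. Now $\delta\langle\Phi^\dagger\Phi\rangle=-\partial\mathcal F/\partial X$, and $m_i\,\partial\mathcal F/\partial m_i=\rho_i-3p_i$ for each species. Hence
$$
\zeta=\frac{2\Sigma}{m_h^2v^2},\qquad \Sigma=\sum_i(\rho_i-3p_i).
\tag{4.2}
$$
At the minimum the extra force is $\zeta J=\Sigma\sin\theta/v$. It is fixed by the mixing angle and points towards the barrier.

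We make three assumptions.

1. Inflation ends with a Hubble rate obeying eq. (1.2). It leaves a homogeneous relaxion at rest somewhere inside a well.
2. The Universe is then filled by a pressureless inflaton, which decays with constant width into a thermal SM plasma. The relaxion is a spectator with the potential (1.1) and feels only Hubble friction.
3. Heating does not rebuild the barrier. That is, $0\leq\zeta\leq1$ always, $\zeta$ is at least as large as eq. (4.2) below 65 GeV, and $\zeta\geq0.03$ above 65 GeV.

Eq. (4.2) already gives $\zeta\simeq0.04$ at 65 GeV, and the backreaction sectors reviewed in ref. [2] dissolve at high temperature. Assumption 3 thus holds whether or not the barrier melts early.

We need thermal equilibrium only after $t=0.6/m_\phi$. The thermalisation time is parametrically $\alpha^{-16/5}m_I^{4/5}(\Gamma M_{\rm Pl}^2)^{-3/5}$ [16], where $\alpha$ is a gauge coupling and $m_I$ and $\Gamma$ are the inflaton mass and width. For $m_I\leq10^9$ GeV this is of order $1/{\rm MeV}$ or shorter, which is ample for $m_\phi\leq100$ keV.

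### 4.2 The plasma before reheating is complete

We use the convention of low-reheating studies, $\Gamma=3H(T_R)$ with $g_*=10.75$. In terms of the reduced Planck mass,
$$
\Gamma M_{\rm Pl}^2=1.98\times10^{14}\,s^2\ {\rm GeV}^3,\qquad s\equiv T_R/5\,{\rm MeV}.
\tag{4.3}
$$
Cosmological data require $T_R>5.96$ MeV [17], so $s=1$ is conservative. All bounds below hold for any $s$ between 1 and 2000 that does not exceed the true value.

Let inflation end at $t_e=2/(3H_I)$. We take $m_\phi\geq10^{-4}$ eV and define $t_1=6/m_\phi$. For $t\leq t_1$ the radiation density obeys
$$
\rho_R\geq0.77\,\frac{\Gamma M_{\rm Pl}^2}{t}\Big[1-(t_e/t)^{5/3}\Big].
\tag{4.4}
$$
This is the familiar law for a decaying matter component [18]. Appendix C shows that it remains a lower bound for every larger width. It implies $T>0.5$ GeV for $t_1/10\leq t\leq t_1$.

In appendix B we find
$$
\Sigma\geq1.9\times10^{-3}\rho_R\qquad\text{for }0.5\ {\rm GeV}\leq T\leq65\ {\rm GeV}.
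\tag{4.5}
$$
Combining eqs. (4.2)–(4.5) with assumption 3, we have in this time interval
$$
\zeta\geq\min\Big\{0.03,\ \frac{\tau}{t}\Big[1-(t_e/t)^{5/3}\Big]\Big\},\qquad \tau=600\,s^2\ {\rm GeV}^{-1}.
\tag{4.6}
$$
A force $J\tau/t$ acting against the friction $2/t$ gives the field a constant velocity $J\tau/2$. The vacuum can survive only if the barrier is high enough to stop this motion.

### 4.3 Escape from the minimum

Suppose that $\eta\leq m_\phi\tau/6$ and $\eta\leq3\times10^{-3}$. We show that the field crosses the barrier before $t_1$.

Integrating $\ddot\phi+3H\dot\phi=F$ from rest gives
$$
\phi(t_1)-\phi(t_e)=\int_{t_e}^{t_1}G(t)F(t)\,dt,\qquad G(t)=\int_t^{t_1}\frac{a^3(t)}{a^3(t')}\,dt' .
$$
For any mixture of matter and radiation, $1/(2t)\leq H\leq2/(3t)$. With $x=t/t_1$ it follows that
$$
x(1-x)\leq G/t_1\leq2x(1-x).
$$
Eqs. (2.5) and (1.2) give $m_\phi\leq(6\eta)^{1/4}\Lambda_{\rm br}^2/f\leq H_I/2.7$. Therefore $x_e=m_\phi/(9H_I)\leq0.0412$.

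While the field is in the well, $P\leq J(1+\eta)$, and so $F\geq J(\zeta-\eta)$. For $x<0.1$ we use only $F\geq-J\eta$. For $0.1\leq x\leq1$, eq. (4.6) gives
$$
F\geq J\eta\left[\frac{1-x}{x}-\frac{x_e^{5/3}}{x^{8/3}}\right].
$$
The variation of $v$ across the well does not spoil this estimate. Ahead of the minimum it raises the bound on $\zeta$. Behind the minimum it lowers it by less than 10%, which is compensated because $P\leq J$ there.

We use the lower bound on $G$ for the positive term and the upper bound for the negative terms. If the field stayed in the well until $t_1$, we would have
$$
\begin{aligned}
\frac{\phi(t_1)-\phi(t_e)}{J\eta\,t_1^2}
&\geq\int_{0.1}^1(1-x)^2dx-2x_e^{5/3}\int_{0.1}^1\frac{1-x}{x^{5/3}}\,dx-\int_0^{0.1}2x\,dx\\
&\geq0.243-0.038-0.010=0.195 .
\end{aligned}
\tag{4.7}
$$
The displacement would exceed $7J\eta/m_\phi^2$, whereas the whole well has width $L=6J\eta/m_\phi^2$. The field therefore crosses the barrier, wherever in the well it started.

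The field could still be caught by a later minimum. Appendix D shows that this does not happen when $\eta_1\leq3\times10^{-3}$. Hubble friction is too weak by the time the next barrier is reached, and the relaxion runs away.

It follows that we cannot live in a minimum obeying the two inequalities above. Had inflation left the relaxion there, it would have been expelled. Had inflation left it in an earlier minimum, then $\eta_1\leq\eta\leq3\times10^{-3}$, and the field could not have been caught on arrival. The present vacuum must satisfy
$$
\boxed{\ \eta>\bar\eta\equiv\min\left(\frac{m_\phi}{m_*},\,3\times10^{-3}\right),\qquad m_*=10\ {\rm MeV}\left(\frac{5\ {\rm MeV}}{T_R}\right)^2\ }
\tag{4.8}
$$
for all $m_\phi\geq10^{-4}$ eV.

For $m_\phi s^2\geq0.25$ keV, eq. (4.4) gives $T>20$ GeV throughout the relevant interval. The coefficient in eq. (4.5) is then five times larger, and one may use $m_*=2\ {\rm MeV}/s^2$.

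At $s=1$ the required margin is $10^{-8}$ at 0.1 eV and $5\times10^{-4}$ at 1 keV, compared with $10^{-12}$ in eq. (3.1). The linear dependence on the mass is sharp. Appendix E shows that for $\zeta=\tau/t$ the field stays trapped once $\eta\geq m_\phi\tau$, so our criterion is within a factor of six of the true threshold.

## 5 Implications for the relaxion parameter space

### 5.1 The maximal mixing angle

Eqs. (2.4) and (4.8) give
$$
\sin\theta\lesssim\frac{m_\phi}{m_h}(6\bar\eta)^{-1/4}
=\max\left\{2.9\times10^{-10}\left(\frac{m_\phi}{\rm eV}\right)^{3/4}s^{-1/2},\ \ 2.7\,\frac{m_\phi}{m_h}\right\}.
\tag{5.1}
$$
This does not use eq. (1.3), and it holds in whichever minimum the relaxion stopped.

At $s=1$ the ceiling is $2.9\times10^{-10}$ at 1 eV. With the improved $m_*$ it is $3.4\times10^{-8}$ at 1 keV. Both values are about a hundred times below the $m_\phi^{2/3}$ law of ref. [4]. At 1 eV the ceiling is also 18 times below the one that follows from eq. (3.1). Above 6 keV the mixing cannot exceed $m_\phi/m_h$ by more than a factor of about 2.7.

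### 5.2 The cut-off

We now specialise to the scenario of refs. [1,2]. The Hubble rate $H_I$ is constant and obeys eq. (1.3), the potential (1.1) also holds during inflation, and the present vacuum is the one selected then. Numerical values are for $\Lambda_{\rm br}\leq100$ GeV.

Inflation cannot make the margin arbitrarily large. Suppose that it lasts at most $e^{B_*}$ e-folds. By eq. (3.2), a minimum with $B\geq B_*$ is left with probability below $m_\phi^2/(6\pi H_I^2)\ll1$. The minimum preceding ours, if there is one, therefore has $B<B_*$.

That minimum is shallow, since a deep one would have $\Delta V\gtrsim Jf\gg B_*J^{4/3}$ for the masses considered here. Its margin is $\eta-\eta_1$ and its mass is below $m_\phi$. Eq. (2.5) then gives
$$
\eta\leq\eta_1+\eta_H,\qquad \eta_H=b\,\frac{m_\phi H_I^2}{J}\leq\frac{b\,m_\phi}{J^{1/3}},\qquad b=\frac{3\sqrt{B_*}}{8\pi}.
\tag{5.2}
$$
We take $B_*=100$, so that $b=1.19$. This allows about as many e-folds as non-eternal inflation can provide at $H_I\sim10$ MeV.

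Using eqs. (2.2), (2.5) and (2.6), the two terms can be written as
$$
\frac{\eta_1}{\eta}=\frac{\pi m_h^2v^2\sin^2\theta}{r\Lambda^2m_\phi^2}\sqrt{\frac{2k}{\eta}},
\tag{5.3}
$$
$$
\frac{\eta_H}{\eta}\leq\frac{b\,m_\phi}{\eta}\left(\frac{2}{m_h^2v\sin\theta}\right)^{1/3}
=\frac{b\,(2k)^{1/6}}{\eta^{5/6}}\left(\frac{m_\phi}{f}\right)^{1/3}.
\tag{5.4}
$$
Their sum must be at least one, and both decrease as $\eta$ grows. Eq. (4.8) therefore limits both.

**The 0.1 eV–1 keV window:** For $\bar\eta=m_\phi/m_*$, eq. (5.4) gives $\eta_H/\eta\leq(\theta_*/\sin\theta)^{1/3}$, where
$$
\theta_*=\frac{2(bm_*)^3}{m_h^2v}=8.9\times10^{-13}\left(\frac{B_*}{100}\right)^{3/2}\left(\frac{5\ {\rm MeV}}{T_R}\right)^6 .
\tag{5.5}
$$
For $\sin\theta>\theta_*$, inflationary fluctuations cannot supply the required margin. Eq. (5.3) must make up the difference, which requires
$$
\sqrt r\,\Lambda\lesssim36\ {\rm TeV}\ \frac{k^{1/4}}{s^{1/2}}\ \frac{\sin\theta}{10^{-11}}\left(\frac{\rm eV}{m_\phi}\right)^{5/4}
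\left[1-\left(\frac{\theta_*}{\sin\theta}\right)^{1/3}\right]^{-1/2}.
\tag{5.6}
$$
In particular, for every allowed reheating temperature,
$$
10^{-12}\leq\sin\theta\leq6\times10^{-11}\quad\Longrightarrow\quad
\sqrt r\,\Lambda\leq280\ {\rm TeV}\left(\frac{\rm eV}{m_\phi}\right)^{5/4}.
\tag{5.7}
$$
This is 16 TeV at 10 eV and less than 1 TeV at 100 eV. For any higher cut-off, the limit on the mixing angle becomes 60 times stronger than eq. (3.3).

As an example take $m_\phi=10$ eV, $\sin\theta=10^{-11}$, $H_I=0.2$ MeV and $r=s=1$. Fluctuations give $\eta\sim10^{-11}$ and $f\sim10^6$ GeV, and the plasma never exceeds 150 GeV. A cut-off of $10^6$ GeV passes all the tests of section 3. Eq. (5.6) requires $\Lambda\lesssim3$ TeV.

**Masses above 1 keV:** Let $f\geq1$ TeV and $1\ {\rm keV}\leq m_\phi\leq100$ keV. With $m_*=2$ MeV we have $\bar\eta\geq5\times10^{-4}$. The last expression in eq. (5.4), evaluated at $\eta=\bar\eta$, is largest at the ends of this mass range and stays below 0.85. Hence $\eta_1/\eta\geq0.15$, and eq. (5.3) gives
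$$
\sin\theta\geq8\times10^{-10}\ \frac{m_\phi}{\rm keV}\ \frac{\sqrt r\,\Lambda}{\rm TeV}.
\tag{5.8}
$$
For a cut-off above 1 TeV this exceeds the cooling limit (3.3) by more than an order of magnitude. The range 1–30 keV is therefore excluded for every $T_R\geq5$ MeV.

**Higher reheating temperatures:** One of the two terms in eq. (5.2) is at least $\eta/2$. Eqs. (2.6) and (5.4) then give a bound that does not involve the mixing angle:
$$
\sqrt r\,\Lambda\leq\sqrt{\frac{8\pi}{\bar\eta}}\ \frac{\Lambda_{\rm br}^2}{m_h}
\qquad\text{or}\qquad
f\leq(2b)^3\sqrt{2k}\ \frac{m_\phi}{\bar\eta^{5/2}} .
\tag{5.9}
$$
For $T_R\geq1$ GeV we may take $m_*=250$ eV. Between 0.1 eV and 1 keV the second alternative then requires $f<50$ GeV, where the effective theory does not apply. The first gives $\sqrt r\,\Lambda\lesssim20$ TeV, and about 7 TeV above 1 eV. The high cut-offs that made this window attractive are thus unavailable. This includes the thermal history used for the late-decay bounds of ref. [2], where radiation dominates up to at least 20 GeV.

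**Non-minimal coupling:** We have set the coupling $\xi R\,\Phi^\dagger\Phi$ to zero, as in refs. [2,4,7,8]. A positive $\xi$ lowers the Higgs VEV during inflation and adds $24\xi H_I^2/m_h^2$ to the right-hand side of eq. (5.2). By eqs. (1.3) and (3.3) this is below $4\times10^{-6}\xi$. It can weaken eqs. (5.6) and (5.7) for $m_\phi s^2\lesssim40\,\xi$ eV. For $\xi\lesssim1$ it does not affect eqs. (4.8) and (5.1), the exclusion of 1–30 keV, or the result for $T_R\geq1$ GeV.

## 6 Conclusions

The mixing that makes the relaxion observable also exposes it to the plasma produced by the decaying inflaton. We have shown that this plasma destroys a shallow relaxion vacuum at temperatures well below the electroweak crossover. The effect persists at the lowest reheating temperature allowed by data. The resulting condition (4.8) lowers the maximal mixing angle, limits the cut-off in the window left open in ref. [2], and excludes masses of 1–30 keV when combined with stellar cooling.

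The thermodynamics was computed at leading order. QCD corrections to the bottom quark term would shift $m_*$ in inverse proportion to $\Sigma$, and $\theta_*$ as the cube of $m_*$.

The window is not closed completely. Mixing angles below $\theta_*$ remain possible if $T_R$ is close to its lower limit. If eq. (1.3) is dropped [8,10], eqs. (4.8) and (5.1) still hold but the cut-off bounds do not. Our analysis does not cover additional sources of friction [9,19], or reheating histories in which the SM stays colder than eq. (4.4). A relaxion found in the excluded regions would point to one of these departures from the minimal scenario.

## A Shape of the barrier

Let $\ell=\ln P$ and $D=\tilde M^2\sin\vartheta/X$ on the interval where $P>0$. Then
$$
\ell'=\cot\vartheta-D,\qquad D'=D\cot\vartheta+D^2,\qquad -\ell''=1+\cot^2\vartheta+D\cot\vartheta+D^2>0 .
$$
Thus $P$ has a single maximum, at $\cot\vartheta_*=D$.

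At the minimum $\vartheta_0$, eq. (2.2) gives $m_\phi^2=J\ell_0'/f$ and $m_h^2\sin^2\theta=JD_0/f$. Between $\vartheta_0$ and $\vartheta_*$ we have $\cot\vartheta\geq D\geq D_0$, so that $-\ell''\geq3D_0^2$. Integrating twice,
$$
\ln(1+\eta)\leq\frac{\ell_0'^2}{6D_0^2}=\frac16\left(\frac{m_\phi}{m_h\sin\theta}\right)^4,
$$
which is eq. (2.4).

With $n=\cot\vartheta_*$ and $\psi=\vartheta-\vartheta_*$, the barrier slope is exactly
$$
P/P_*=\big(\cos\psi+n\sin\psi\big)\big(1-n\sin\psi-n^2(1-\cos\psi)\big).
\tag{A.1}
$$
Expanding,
$$
P/P_*=1-\tfrac12k\psi^2+\beta\,(\sqrt k\,\psi)^3+\dots,\qquad k=1+3n^2,\qquad \beta=\frac{n(1-n^2)}{2k^{3/2}} .
$$
Since $|\beta|<0.1$ for all $n$, the relative corrections to eq. (2.5) are of order $0.1\sqrt{2\eta}$. For a shallow minimum the condition $n=D$ reads $n\sqrt{1+n^2}=4\Lambda_{\rm br}^4/(m_h^2v^2)$, which gives the bound on $k$ quoted in section 2.

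Applying the arithmetic-geometric mean inequality to eq. (A.1) gives $P/P_*\leq\cos^4(\psi/2)\leq e^{-\psi^2/2}$. For any $\eta$, therefore,
$$
P>J\quad\text{only if}\quad|\psi|<\sqrt{2\eta}.
\tag{A.2}
$$

## B Thermal shift of the Higgs VEV

A species with $g_i$ states and $z=m_i/T$ contributes
$$
\frac{\rho_i-3p_i}{T^4}=\frac{g_i}{2\pi^2}\,z^3\sum_{l\geq1}\frac{(\pm1)^{l+1}}{l}K_1(lz),
$$
with the upper sign for bosons. For bosons we keep only $l=1$, which gives a lower bound. For light fermions, $z^3$ times the sum equals
$$
\frac{\pi^2}{12}z^2+\frac{z^4}{4}\left[\ln\frac z\pi+\gamma_E-\frac12\right]+O(z^6).
$$

We keep $\tau,b,W,Z,t$, with $g_i=4,12,6,3,12$ and masses $1.777,\,2.8,\,80.4,\,91.2,\,173$ GeV. The bottom mass is its running value at the weak scale, a conservative choice for $T\geq2$ GeV. Below 2 GeV we use only the $\tau$, so no non-perturbative QCD contribution is counted. The contributions to $\Sigma/T^4$, rounded down, are as follows. A dash marks a positive term that we drop.

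| $T$ [GeV] | 0.5 | 2 | 8 | 9 | 10 | 12 | 20 | 65 |
|---|---|---|---|---|---|---|---|---|
| $\tau$ | 0.18 | 0.092 | 0.0079 | 0.0062 | 0.0051 | 0.0035 | – | – |
| $b$ | – | 0.49 | 0.056 | 0.045 | 0.037 | 0.026 | – | – |
| $W$ | – | – | 0.0054 | 0.0124 | 0.0235 | 0.057 | 0.24 | 0.23 |
| $Z$ | – | – | 0.0009 | 0.0025 | 0.0054 | 0.015 | 0.095 | 0.13 |
| $t$ | – | – | – | – | – | – | 0.030 | 0.67 |

Each contribution has a single maximum as a function of $T$. Between two columns it is therefore at least the smaller of its two entries. Adding these minima gives:

- From 0.5 to 12 GeV, $\Sigma\geq0.057\,T^4$, while $g_*\leq87$ gives $\rho_R\leq28.7\,T^4$.
- From 12 to 20 GeV, $\Sigma\geq0.072\,T^4$, while $\rho_R\leq35.2\,T^4$.
- From 20 to 65 GeV, $\Sigma\geq0.355\,T^4$, while $\rho_R\leq35.2\,T^4$.

This establishes eq. (4.5), and $\Sigma\geq9.5\times10^{-3}\rho_R$ above 20 GeV.

## C Radiation density for an arbitrary inflaton width

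Let the true width be $\Gamma'\geq\Gamma$, and let $\Omega$ be the fraction of the energy in radiation. The Friedmann and Boltzmann equations give
$$
\frac{d}{dt}\frac1H=\frac{3+\Omega}{2},\qquad \dot\Omega=(1-\Omega)(\Gamma'-H\Omega).
$$
The product $H\Omega$ starts at zero and would be decreasing at $H\Omega=\Gamma'$. It therefore stays below $\Gamma'$, and $\Omega$ increases monotonically.

If $\Omega(t)<0.02$, then $1/(1.51\,t)\leq H\leq2/(3t)$ at all earlier times. The equation $\dot\rho_R+4H\rho_R=3\Gamma'M_{\rm Pl}^2H^2(1-\Omega)$ then implies
$$
\dot\rho_R+\frac{8}{3t}\rho_R\geq1.289\,\frac{\Gamma M_{\rm Pl}^2}{t^2},
$$
which integrates to eq. (4.4).

If $\Omega(t)\geq0.02$, then $H\geq1/(2t)$ gives $\rho_R\geq0.015\,M_{\rm Pl}^2/t^2$. This exceeds eq. (4.4), because $\Gamma t_1<0.01$ for $m_\phi\geq10^{-4}$ eV and $s\leq2000$.

## D Absence of recapture

A qualitative argument for runaway was given in ref. [10]. Here we include Hubble friction and allow an arbitrary history $0\leq\zeta\leq1$ while the barriers are shallow. We set $J=f=1$ and assume that $\eta_1$ and the initial margin are at most $3\times10^{-3}$. Let $y$ be the distance from the starting point, $u=\dot y$ and $E=u^2/2$.

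**Friction:** While the margins are below 0.1, we have $F\leq9/4$. Since $\dot H\leq-\frac32H^2$, for positive $u$ and $y$,
$$
\frac{d(Hu)}{dt}\leq H\Big(\frac94-\frac92Hu\Big),\qquad \frac{d(H^2y)}{dt}\leq H\big(Hu-3H^2y\big).
$$
Both quantities start at zero, so $Hu\leq1/2$ and $H^2y\leq1/6$. Therefore
$$
3H\leq\sqrt{\frac{3}{2y}},\qquad \frac{dE}{dy}\geq F-\sqrt{\frac{3E}{y}} .
\tag{D.1}
$$

**Downhill half-periods:** Beyond a barrier the force is positive, so the field reaches $\vartheta=\pi$ (mod $2\pi$), at some $y=y_a$. Over the next distance $\pi$ we have $F\geq1$. By eq. (D.1), $E$ cannot fall below $c\,(y-y_a)$ there, provided that
$$
c+\sqrt{\frac{3\pi c}{\pi+y_a}}<1 .
$$
The starting phase is below $\pi/2+0.08$, so the first such half-period has $y_a>1.4$. We may take $c=0.25$, and it ends with $u\geq1.25$. All later ones have $y_a>7.68$. We may take $c=0.4$, and they end with $u\geq1.58$.

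**Uphill half-periods:** By eq. (A.2) the next barrier ends within a distance $\pi/2+\sqrt{2\eta}$. The force is negative only on an interval of length at most $2\sqrt{2\eta}$, where $F\geq-\eta$. Since $du/dy=F/u-3H$, the speed lost while $u\geq1/4$ is at most
$$
\Big(\frac\pi2+\sqrt{2\eta}\Big)\sqrt{\frac{3}{2(y_a+\pi)}}+8\eta\sqrt{2\eta}.
$$
For the first new barrier, $\eta\leq0.006$ and the loss is below 0.98. For later barriers with $\eta\leq0.1$, it is below 1.12. In both cases $u$ stays above $1/4$. The field thus passes every barrier with $\eta\leq0.1$.

**Growth of the kinetic energy:** During this stage $F\geq1$ downhill and $F\geq-0.1$ uphill. We can write this as $F\geq0.45+d\Pi/dy$, where $\Pi$ is a sawtooth that starts from zero at the first $y_a$ and obeys $0\leq\Pi\leq1.73$. Since $0.05+\sqrt{0.15}<0.45$, eq. (D.1) prevents $E$ from falling below $(y-y_a)/20+\Pi-1.73$. Hence
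$$
E\geq y/20-1.9 .
$$

The margin reaches 0.1 only at $y\simeq0.6/\eta_1\geq200$. By then $E\gtrsim8$, well above the amplitude of the periodic potential, and a period is crossed in less than 5% of a Hubble time. From this point the usual fast-roll averaging applies [4], and the periodic force does no net work. The kinetic energy keeps growing with a slope of order $J$. The barrier amplitude grows only with slope $J\tilde M^2/(2\lambda r\Lambda^2)\ll J$, so it never catches up.

## E Sharpness of the escape condition

Take $\eta\ll1$, $\zeta=\tau/t$, $H=2/(3t)$ and $t_e\to0$, and start the field at the minimum. Its displacement $\chi$ obeys
$$
\ddot\chi+\frac2t\dot\chi+U'(\chi)=\frac At,\qquad A=J\tau .
$$
The barrier top is at $\chi_b=4J\eta/m_\phi^2$, and $0\leq U'\leq m_\phi^2\chi$ for $0\leq\chi\leq\chi_b$. Assume $\eta\geq m_\phi\tau$, that is $A\leq J\eta/m_\phi$.

Multiplying by $t^2$ and integrating gives
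$$
\frac A2\Big(1-\frac{m_\phi^2t^2}{4}\Big)\leq\dot\chi\leq\frac A2\qquad\text{for }t\leq t_a=2/m_\phi .
$$
At $t_a$ we therefore have $0\leq\chi\leq A/m_\phi$, and the quantity $\mathcal E=\dot\chi^2/2+U-A\chi/t$ is at most $A^2/8$.

Until the top is reached, $\dot{\mathcal E}=-2\dot\chi^2/t+A\chi/t^2\leq A\chi_b/t^2$. Reaching the top would then require
$$
\Delta V\leq\frac{A^2}{8}+\frac{A\chi_b}{t_a}\leq\frac{17}{8}\,\frac{J^2\eta^2}{m_\phi^2}.
$$
This contradicts eq. (2.5), so the field stays trapped.
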